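# A short proof of constant-factor approximation for cluster-aware norm clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herold, Kipouridis and Spoerhase gave a $(13.5+\varepsilon)$-approximation for $k$-clustering in which each cluster pays the sum of its $\ell$ largest distances. We give a short, self-contained proof with factor $10$. It consists of one triangle inequality, two elementary lemmas and a bisection. Their second main theorem, an $(18+\varepsilon)$-approximation for ordered norms of the cluster radii, follows as a corollary with factor $10+\varepsilon$. A small modification improves the two factors to $6.5$ and $9+\varepsilon$.

## 1. Introduction

We are given finite nonempty sets $P$ of clients and $F$ of facilities, a metric $d$ on $P\cup F$, and an integer $k\ge1$. All input numbers are rational, and we scale the distances to be integers.

A *clustering* is a set $X\subseteq F$ with $|X|\le k$ together with an assignment $\sigma:P\to X$. The cluster of $x\in X$ has a distance vector $v_x\in\mathbb R^P$, whose entry at $p$ is $d(p,x)$ if $\sigma(p)=x$ and $0$ otherwise. Write $\mathrm{top}_\ell(v)$ for the sum of the $\ell$ largest entries of $v$. We consider two problems.

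* **$(\mathsf{Top},\mathcal L_1)$-Clustering.** Given $1\le\ell\le|P|$, minimize $\sum_{x\in X}\mathrm{top}_\ell(v_x)$. This is Min-Sum of Radii for $\ell=1$ and $k$-Median for $\ell=|P|$.
* **$(\mathcal L_\infty,\mathsf{Ord})$-Clustering.** Given $u_1\ge\dots\ge u_k\ge0$, minimize $\sum_i u_ir_i$. Here $r_1\ge\dots\ge r_k$ are the cluster radii $\mathrm{top}_1(v_x)$, padded with zeros.

### Previous results

Herold, Kipouridis and Spoerhase [HKS25] introduced these problems and obtained the factors $13.5+\varepsilon$ and $18+\varepsilon$, respectively. To my knowledge these are the best polynomial-time factors known, and no simpler proofs have appeared. Their later paper [HKS26] extends the same method to ordered inner norms, with a logarithmic factor.

Better factors are known in special cases. Min-Sum of Radii admits $3+\varepsilon$ [BERW24]. For $k$-Median, $2+\varepsilon$ is proved in [CGLSS25], and recent preprints go below $2$ [B+26, O26]. In time exponential in $k$, any monotone symmetric norm of the radii admits $3+\varepsilon$ [G26].

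### Results

**Theorem 1.** *$(\mathsf{Top},\mathcal L_1)$-Clustering has a deterministic polynomial-time $10$-approximation.*

**Theorem 2.** *For every fixed $\varepsilon>0$, $(\mathcal L_\infty,\mathsf{Ord})$-Clustering has a deterministic polynomial-time $(10+\varepsilon)$-approximation.*

Sections 2–5 contain the whole proof of Theorem 1. Section 6 deduces Theorem 2, and Section 7 sharpens both constants. No proof relies on a cited result.

### What is new and what is borrowed

Like [HKS25], we follow the Lagrangian outline of Jain and Vazirani [JV01]. We find one solution with at most $k$ balls and one with more than $k$, and combine them. The simplifications are as follows.

1. **Combining the solutions becomes an averaging argument.** This is the hardest step of [HKS25]. There it uses two auxiliary distance functions, an extreme point of a knapsack LP, and a random rounding of one special group, which needs its own counting claim and case analysis. We give each ball an additive *charge* for being merged, and make the cheapest merges (Lemma 5).
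2. **No balls are guessed.** The earlier proof enumerates the $\lceil3/\varepsilon\rceil$ largest optimal balls in time $n^{O(1/\varepsilon)}$. It then treats them as exceptions in the LP, the primal-dual algorithm, the binary search and the rounding. For Theorem 1 we guess one number, and it appears in neither lemma.
3. **One argument gives both theorems.** In [HKS25], the second theorem needs a second primal-dual algorithm and a second rounding. We let the weight of a ball be independent of its radius, which makes that repetition unnecessary.

The passage from clusters to balls is from [HKS25]. So is the algorithm of Lemma 4, which combines the dual ascent of [JV01] with the pruning of Charikar and Panigrahy [CP04]. Grouping one solution around the other and choosing groups as in a knapsack problem goes back to [CP04, LS16, AS16], and our merged ball has the same radius as in [HKS25]. The threshold formula (1) is standard [OT03]. The enumeration in Section 6 follows Chakrabarty and Swamy [CS19].

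## 2. From clusters to weighted balls

Write $y^+=\max(y,0)$. For a nonnegative vector $v$ and any $r\ge0$,

$$\mathrm{top}_\ell(v)\le \ell r+\sum_i(v_i-r)^+,\quad\text{with equality if $r$ is the $\ell$-th largest entry of $v$.}\tag{1}$$

Indeed, each of the $\ell$ largest entries satisfies $v_i\le r+(v_i-r)^+$. For the stated $r$ these are equalities, and the other terms of the sum vanish.

A *ball* is a triple $b=(x_b,r_b,w_b)$ with center $x_b\in F$, radius $r_b\ge0$ and weight $w_b\ge0$. For a client $p$ and a nonempty list $S$ of balls, define

$$c(p,b)=(d(p,x_b)-r_b)^+,\qquad c(p,S)=\min_{b\in S}c(p,b),$$

$$w(S)=\sum_{b\in S}w_b,\qquad \mathrm{cost}(S)=w(S)+\sum_{p\in P}c(p,S).$$

**Proposition 3.** *Let $C$ be a finite nonempty set of candidate balls with integer radii and weights. Let $\mathrm{opt}$ be the least cost of a nonempty set of at most $k$ candidates. In polynomial time one can find a list $S$ of at most $k$ balls with $\mathrm{cost}(S)\le10\,\mathrm{opt}$. The pair $(r_b,w_b)$ of each $b\in S$ is a sum of at most nine such pairs of candidates, with repetition allowed.*

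**Proof of Theorem 1 from Proposition 3.** Take the candidates $(x,r,\ell r)$ with $x\in F$ and $r\in\{0\}\cup\{d(p,x):p\in P\}$. In an optimal clustering, give each center $x$ the $\ell$-th largest entry of $v_x$ as its radius. The equality in (1) shows that $\mathrm{opt}$ is at most the optimal clustering cost.

Every ball of the output $S$ again satisfies $w_b=\ell r_b$. Keep only one largest ball at each center, which does not increase the cost. Assign each client $p$ to the center of a ball attaining $c(p,S)$. By the inequality in (1), this clustering costs at most $\mathrm{cost}(S)\le10\,\mathrm{opt}$. ∎

To prove the proposition we use one operation on balls:

$$a\oplus b=(x_a,\ r_a+2r_b,\ w_a+2w_b).$$

For any clients $p,q$ and balls $a,b,b'$ with $r_{b'}\ge r_b$,

$$c(p,a\oplus b')\le c(p,b)+c(q,b)+c(q,a).\tag{2}$$

This follows from the triangle inequality along the path $p,x_b,q,x_a$, which gives

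$$d(p,x_a)-r_a-2r_{b'}\le\big(d(p,x_b)-r_b\big)+\big(d(q,x_b)-r_b\big)+\big(d(q,x_a)-r_a\big).$$

## 3. Putting a price on each ball

**Lemma 4.** *Given a rational $\lambda\ge0$, one can find in polynomial time a list $S_\lambda$ of balls of the form $a\oplus a$, $a\in C$, such that every nonempty $O\subseteq C$ satisfies*

$$\mathrm{cost}(S_\lambda)\le3\,\mathrm{cost}(O)+3\lambda\big(|O|-|S_\lambda|\big).\tag{3}$$

**Proof.** Each client $p$ has a budget $\alpha_p$, initially $0$, and *offers* $(\alpha_p-c(p,b))^+$ to each candidate $b$. It *supports* $b$ if this offer is positive. A candidate $b$ is *tight* if its offers add up to its price $w_b+\lambda$.

Raise all budgets at the same rate. Freeze $\alpha_p$ as soon as some tight ball $b$ has $c(p,b)\le\alpha_p$, and call one such ball the *witness* of $p$. Every client eventually freezes. The offers to a ball never grow after it becomes tight, so at the end:

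* (i) no ball is offered more than its price;
* (ii) if $q$ supports the witness of $p$, then $q$ froze no later than $p$, and hence $\alpha_q\le\alpha_p$.

Scan the tight balls in order of non-increasing radius. Keep a ball unless it shares a supporter with a ball already kept. Let $I$ be the set of kept balls, and let $S_\lambda=(a\oplus a)_{a\in I}$.

Let $\beta_p$ be the total offer of $p$ to $I$. We claim that

$$c(p,S_\lambda)\le3(\alpha_p-\beta_p).\tag{4}$$

If $\beta_p>0$, then $p$ supports exactly one $a\in I$, and $c(p,S_\lambda)\le c(p,a)=\alpha_p-\beta_p$. Suppose $\beta_p=0$, and let $b$ be the witness of $p$. If $b\in I$, then $c(p,S_\lambda)\le c(p,b)\le\alpha_p$. Otherwise $b$ shares a supporter $q$ with some $a\in I$ that has $r_a\ge r_b$. Then (2) and (ii) give $c(p,a\oplus a)\le\alpha_p+2\alpha_q\le3\alpha_p$. This proves (4).

The balls of $I$ are tight, so $\sum_p\beta_p=w(I)+\lambda|I|$. Summing (4) and adding $w(S_\lambda)=3w(I)$ gives

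$$\mathrm{cost}(S_\lambda)\le3\sum_p\alpha_p-3\lambda|S_\lambda|.$$

Each $\alpha_p$ is at most $c(p,O)$ plus the total offer of $p$ to $O$. So (i) gives $\sum_p\alpha_p\le\mathrm{cost}(O)+\lambda|O|$, and (3) follows.

There are at most $|P|$ freezing times. Each is either one of the numbers $c(p,b)$ or the first time that the total offer to some ball reaches its price. Given the earlier freezing times, this total is a piecewise linear function of time with integer slopes at most $|P|$. The process can therefore be simulated exactly in polynomial time. ∎

## 4. Merging down to $k$ balls

**Lemma 5.** *Let $A,B$ be nonempty lists of balls with $|A|\le k<|B|$, and let $\theta=\frac{|B|-k}{|B|-|A|}$. In polynomial time one can find a list $S$ of $k$ balls with*

$$\mathrm{cost}(S)\le\mathrm{cost}(B)+2\theta\big(\mathrm{cost}(A)+\mathrm{cost}(B)\big)+\max_{a\in A}w_a.$$

*Each ball of $S$ belongs to $B$ or has the form $a\oplus b$ with $a\in A$ and $b\in B$.*

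**Proof.** Assign each client $p$ to a ball attaining $c(p,B)$, and let $P_b$ be the set of clients assigned to $b$. Put $e_p=c(p,A)+c(p,B)$. Define the *charge* of $b\in B$ as

$$m_b=w_b+\sum_{p\in P_b}e_p,$$

and write $m(H)=\sum_{b\in H}m_b$.

Let $q_b$ minimize $e_q$ over $q\in P_b$. The *parent* of $b$ is a ball of $A$ attaining $c(q_b,A)$. If $P_b$ is empty, choose any parent. Let $G_a$ be the set of children of $a\in A$.

*The cost of one merge.* To *merge* a nonempty set $H\subseteq G_a$, replace it by the single ball $a\oplus b'$, where $b'$ has the largest radius in $H$. This saves $|H|-1$ balls. The weight grows by $w_a+2w_{b'}-w(H)\le w_a+w(H)$. For $b\in H$ and $p\in P_b$, inequality (2) with $q=q_b$ gives

$$c(p,a\oplus b')\le c(p,b)+e_{q_b}\le c(p,B)+e_p.$$

So **merging $H$ adds at most $w_a+m(H)$ to the cost**. These bounds add up over disjoint sets $H$.

*Choosing the merges.* We must save $|B|-k$ balls. By definition,

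$$\sum_{a\in A}\big(w_a+m(G_a)\big)=\mathrm{cost}(A)+\mathrm{cost}(B)=:Z,\qquad\sum_{a\in A}\big(|G_a|-1\big)=|B|-|A|.$$

For each $a$ with $|G_a|\ge2$, write down $|G_a|-1$ copies of the number

$$z_a=\frac{w_a+m(G_a)}{|G_a|-1}.$$

This gives at least $|B|-|A|$ numbers, with sum at most $Z$. Sort them, keeping the copies for each $a$ together, and select the $|B|-k$ smallest. If $s_a$ copies are selected for $a$, then averaging gives $\sum_a s_az_a\le\theta Z$.

For each $a$ with $s_a\ge1$, merge the $s_a+1$ children of $a$ with the smallest charges. Exactly $k$ balls remain.

If $s_a=|G_a|-1$, this merge adds at most $w_a+m(G_a)=s_az_a$. At most one $a$ has $1\le s_a<|G_a|-1$. Its children have average charge at most $z_a$, so its merge adds at most $w_a+(s_a+1)z_a\le w_a+2s_az_a$. The total increase is therefore at most $2\theta Z+\max_a w_a$. ∎

## 5. Proof of Proposition 3

Let $O$ attain $\mathrm{opt}$, and let $W\le\mathrm{opt}$ be the largest weight in $O$. We try every candidate weight as $W$ and return the cheapest result, so we may assume that $W$ is known. Delete all candidates heavier than $W$.

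If $|S_0|\le k$, return $S_0$, which costs at most $3\,\mathrm{opt}$ by (3). Otherwise take any remaining candidate $b$ and put $\Lambda=\mathrm{cost}(\{b\})+1$. Applying (3) to $\{b\}$ shows that $|S_\Lambda|=1\le k$.

Bisect the interval $[0,\Lambda]$, always keeping $|S_\lambda|>k$ at the left end and $|S_\lambda|\le k$ at the right end. This requires no monotonicity. After $O(\log(2k\Lambda))$ steps we have $A=S_{\lambda_A}$ and $B=S_{\lambda_B}$ with

$$|A|\le k<|B|,\qquad0\le\lambda_A-\lambda_B\le\frac1{20k}.$$

Let $S$ and $\theta$ be as in Lemma 5. Return the cheaper of $A$ and $S$. In either list, each pair $(r_b,w_b)$ is a sum of three or nine pairs of candidates.

By (3),

$$\mathrm{cost}(A)\le3\,\mathrm{opt}+3\lambda_A(k-|A|),\qquad\mathrm{cost}(B)\le3\,\mathrm{opt}-3\lambda_B(|B|-k).$$

Put $T=\mathrm{opt}+\frac1{20}$. Since $\theta(k-|A|)=(1-\theta)(|B|-k)\le k$, we get

$$\theta\,\mathrm{cost}(A)+(1-\theta)\,\mathrm{cost}(B)\le3T.\tag{5}$$

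If $\theta\ge\frac3{10}$, then (5) gives $\mathrm{cost}(A)\le10T$.

If $\theta<\frac3{10}$, then $1+2\theta\le\frac73(1-\theta)$. The balls of $A$ have weight at most $3W$, so Lemma 5 and (5) give

$$\mathrm{cost}(S)\le2\theta\,\mathrm{cost}(A)+(1+2\theta)\,\mathrm{cost}(B)+3W\le\tfrac73\cdot3T+3T=10T.$$

In both cases the output costs at most $10\,\mathrm{opt}+\frac12$. Costs are integers, so it costs at most $10\,\mathrm{opt}$. ∎

This completes the proof of Theorem 1.

## 6. Ordered norms of the radii: proof of Theorem 2

Put $u_{k+1}=0$ and $\Delta_i=u_i-u_{i+1}\ge0$. For $v\in\mathbb R_{\ge0}^k$, let $\|v\|=\sum_i\Delta_i\,\mathrm{top}_i(v)$. This function is monotone and subadditive, and it equals $\sum_iu_iv_i$ when $v$ is non-increasing. Let $r^*$ be the non-increasing vector of optimal radii.

For a non-increasing vector $t\in\mathbb Q^k_{\ge0}$, define

$$K=\sum_i\Delta_i\,i\,t_i,\qquad h(r)=\sum_i\Delta_i(r-t_i)^+,\qquad H=\sum_jh(t_j).$$

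The function $h$ is non-decreasing and $h(0)=0$. By (1),

$$\|v\|\le K+\sum_jh(v_j)\ \text{ for all }v\in\mathbb R^k_{\ge0},\qquad\text{and}\qquad\|t\|=K+H.\tag{6}$$

**Step 1. Given $t\ge r^*$ coordinatewise, we find a clustering of cost at most $10\|t\|$.**

Take the candidates $(x,r,h(r))$ with $x\in F$ and $r\in\{0\}\cup\{d(p,x):p\in P\}$. Rescale $u$ so that their weights are integers. Multiply all distances and radii, but not the weights, by an integer $L>10H$. The optimal clustering gives balls that cover all clients and have total weight at most $H$. So Proposition 3 returns $S$ with $\mathrm{cost}(S)\le10H$.

Every $c(p,S)$ is a multiple of $L$, and is therefore $0$. Thus $S$ covers all clients. Assign each client to the center of a ball that covers it.

In the original units, the radius vector of $S$, padded with zeros, is a sum of nine vectors $v^1,\dots,v^9\in\mathbb R^k_{\ge0}$ with $\sum_{i,j}h(v^i_j)=w(S)\le10H$. By (6), the clustering costs at most

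$$\sum_{i=1}^9\|v^i\|\le9K+10H\le10\|t\|.$$

**Step 2. A suitable $t$ lies in a list of polynomial size.**

Fix a rational $\eta\in(0,1)$, and put $\gamma=1+\eta$ and $J=\lceil\log_\gamma(k/\eta)\rceil$. Let $R=r_1^*$, which is one of the client–facility distances.

Round each entry of $r^*$ up to the nearest of the values $R\gamma^{-j}$, $0\le j\le J$, and call the result $v$. Then $v_i\le\gamma r_i^*+\eta R/k$. Since $u_1R\le\|r^*\|$, we have $\|v\|\le(1+2\eta)\|r^*\|$.

Split the indices $1,\dots,k$ into blocks according to the intervals $[\gamma^j,\gamma^{j+1})$, $j\ge0$. Let $t_i$ be the first entry of $v$ in the block of $i$. Then $r_i^*\le t_i\le v_{\lceil i/\gamma\rceil}$. Since $u$ and $v$ are non-increasing,

$$\|t\|\le\sum_{i=1}^ku_{\lceil i/\gamma\rceil}v_{\lceil i/\gamma\rceil}\le\int_0^ku_{\lceil y/\gamma\rceil}v_{\lceil y/\gamma\rceil}\,dy\le\gamma\|v\|.$$

Given $R$, the vector $t$ is described by a non-increasing sequence with one term per block. There are at most $J+1$ blocks and at most $J+1$ possible values. So there are at most $4^{J+1}$ such sequences, which is polynomial in $k$ for fixed $\eta$.

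Run Step 1 for every $R$ and every such sequence. Discard outputs that fail to cover $P$, and return the best clustering. It costs at most $10(1+\eta)(1+2\eta)\|r^*\|$. Taking $\eta$ small proves Theorem 2. ∎

## 7. Sharper constants

Theorems 1 and 2 do not depend on this section.

**Theorem 6.** *Proposition 3 and Theorem 1 hold with factor $6.5$, and Theorem 2 holds with factor $9+\varepsilon$.*

**Proof.** In Section 5, guess a heaviest ball $o\in O$ rather than only its weight $W$. In Lemma 4, give $o$ the price $0$. Then $o$ is tight from the start and has no supporters. It is therefore kept and causes no other ball to be discarded. So (4) still holds if we put $o$ itself into $S_\lambda$ in place of $o\oplus o$.

The two estimates that prove (3) become, for every $O\ni o$,

$$\mathrm{cost}(S_\lambda)\le W+3\sum_p\alpha_p-3\lambda(|S_\lambda|-1),\qquad\sum_p\alpha_p\le\mathrm{cost}(O)-W+\lambda(|O|-1).$$

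Thus the right side of (3) decreases by $2W$. Proceed as in Section 5, with $\Lambda=\mathrm{cost}(\{o\})+1$. The left side $M$ of (5) now satisfies $M\le3T-2W$, and Lemma 5 reads

$$\mathrm{cost}(S)\le2M+(4\theta-1)\,\mathrm{cost}(B)+3W.$$

We claim that the output costs at most $\frac{13}6M+3W$. This is immediate if $\theta\le\frac14$ or $\mathrm{cost}(A)\le\frac{13}6M$. Otherwise $\frac14<\theta<1$ and

$$(1-\theta)\,\mathrm{cost}(B)=M-\theta\,\mathrm{cost}(A)\le(6-13\theta)M/6.$$

Also $(4\theta-1)(6-13\theta)\le1-\theta$, because the difference $52\theta^2-38\theta+7$ has negative discriminant. Hence $(4\theta-1)\,\mathrm{cost}(B)\le M/6$, which proves the claim.

The output therefore costs at most $\frac{13}6(3T-2W)+3W\le6.5\,T<6.5\,\mathrm{opt}+\frac12$. By integrality it costs at most $6.5\,\mathrm{opt}$. The deduction of Theorem 1 is unchanged. In Step 1 of Section 6, the final bound becomes $9K+6.5H\le9\|t\|$. ∎
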